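# The bias of the Jarzynski estimator for arbitrary work distributions, and the limits of its correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain one expression for the mean bias of the Jarzynski free-energy estimator that holds for every work distribution with finite mean and every number $N\ge2$ of measurements. Its error is proved to be below $0.43\,k_BT$. The derivation maps the estimator onto the minimum of $N$ variables whose distribution function is a Metropolis acceptance rate. For log-concave distributions whose tail exponent is bounded but otherwise varies freely, the error is $O(1/\log N)$, uniformly in the dissipation and across the freezing transition of the associated Random Energy Model. We then determine how much of the bias can be removed from unidirectional data. For compressed-exponential tails with all parameters unknown, we build an estimator from five order statistics and prove that its error is optimal up to a constant factor.

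---

Free-energy differences in single-molecule experiments and simulations often have to be inferred from irreversible work. The Crooks fluctuation theorem (CFT), $p(W)=p_R(-W)e^{W-\Delta F}$, relates the work distributions (WDs) of a protocol and of its time reverse [1]. (We set $k_BT=1$.) When both can be sampled, $\Delta F$ follows from the acceptance ratio method [2]. When only one can, the standard tool is the Jarzynski equality $\langle e^{-W}\rangle=e^{-\Delta F}$ [3]. For $N$ independent measurements it gives the estimator

$$
\Delta F_N=-\log\frac1N\sum_{i=1}^N e^{-W_i}. \tag{1}
$$

The bias $B_N=\Delta F_N-\Delta F$ typically becomes small only when $\log N$ reaches the mean dissipation of the reverse process [4,5]. Expansions in $1/N$ [6,7] apply beyond that point. The neglected-tail model of Wu and Kofke [8] also applies before it and accepts any WD, but has no error bound.

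Palassini and Ritort [9] obtained analytical expressions for WDs with lower tail

$$
p(W)\sim \frac{q\,\Omega^{\alpha-1}}{|W-W_c|^{\alpha}}\exp\left(-\frac{|W-W_c|^\delta}{\Omega^\delta}\right),\qquad\delta>1, \tag{2}
$$

by a mapping onto the Random Energy Model (REM) [10]; see also [11]. The relevant parameters are

$$
\mu=(\delta-1)\left(\frac{\Omega}{\delta}\right)^{\delta/(\delta-1)},\qquad \lambda=\frac{(\delta-1)\log N}{\mu}. \tag{3}
$$

For $\lambda<1$ the leading bias is $\mathcal B_{\rm REM}=W_c-\Delta F+\log N-\Omega(\log N)^{1/\delta}$, which is of order $\mu$. Ref. [9] gives separate corrections for $\lambda\ll1$, $\lambda\lesssim1$ (extending [12]) and $\lambda>1$, and tests them numerically. It poses as an open problem the extension to an exponent $\delta$ that varies with $W$. It also proposes an estimator that subtracts the predicted bias, and finds it very sensitive to $\delta$.

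Related results include limit laws at fixed $\delta$ [13], systematic corrections in the frozen phase of the REM [14], and asymptotics for log-normal importance weights [15]. The mean bias is also an exact integral over a Laplace transform [10,14], but that transform has no closed form even for a Gaussian WD. To our knowledge, no explicit expression is known with a proven error that covers all regimes and a varying exponent.

In this Letter we derive such an expression and use it to solve the open problem of Ref. [9]. We then construct an estimator that needs no prior knowledge of $\delta$, and prove a matching lower bound for all estimators based on work values. Full proofs are in the Supplemental Material (SM) below.

*Mapping onto a minimum* – Consider any WD with $\langle|W|\rangle<\infty$. It need not have a density. Define

$$
A(w)=\left\langle\min\left(1,e^{w-W}\right)\right\rangle,\qquad
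m(w)=\frac{\langle e^{w-W};\,W>w\rangle}{A(w)}, \tag{4}
$$

where $\langle X;\mathcal E\rangle$ denotes the mean of $X$ times the indicator of $\mathcal E$. The function $A$ is the Metropolis acceptance rate with offset $w$, familiar from Ref. [2]. When the CFT holds, it is a sum of two tail probabilities,

$$
A(w)=\int_{-\infty}^{w}p(W)\,dW+e^{w-\Delta F}\int_w^\infty p_R(-W)\,dW .
$$

The function $m$ is the slope of $\log A$, and $0<m\le1$ wherever $A<1$. For $N\ge2$ we define $w_N$ and $m_N$ by

$$
NA(w_N)=1,\qquad m_N=m(w_N). \tag{5}
$$

Thus $w_N$ is the offset at which one trajectory out of $N$ is accepted on average.

Our main result is that, *for every such WD and every $N\geq2$,*

$$
\langle\Delta F_N\rangle=\log N+\gamma+\int w\,d\!\left[1-(1-A(w))^N\right]-\frac{\log\Gamma(2-m_N)}{m_N}+\epsilon_N, \tag{6}
$$

$$
|\epsilon_N|\le\min\left\{1-\gamma,\ \frac1{2N}+6\,\omega_N\right\}. \tag{7}
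$$

Here $\gamma$ is Euler's constant, so $1-\gamma<0.43$. Subtracting $\Delta F$ gives $\langle B_N\rangle$.

The number $\omega_N$ measures how much $m$ varies near $w_N$. Let $R(t)$ be the ratio of the supremum to the infimum of $m$ on the window $|\log NA(w)|\le t$, $A(w)<1$. Then

$$
\omega_N^2=\int_0^\infty e^{-t}\,\min\{1,R(t)-1\}^2\,dt. \tag{8}
$$

The proof (SM, Sec. 1) starts from the Gumbel-max identity [16], which turns a logarithm of a sum into the mean of a perturbed extremum. We split the Gumbel noise into two independent parts. The exponential part turns $W$ into a variable with distribution function $A$, and the integral in Eq. (6) is the mean minimum of $N$ such variables. This term contains the whole freezing transition. The remaining noise has thinner tails, so it affects only a few terms near the minimum, whatever the WD. It produces the term in $\Gamma(2-m_N)$, which is regular at $m_N=1$.

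*Varying tail exponent* – Write $p=e^{-\phi(x)}$ with $x=W_c-W$. We call the WD *regular* if $\phi$ is convex, finite either on the whole line or exactly on $x>0$, twice continuously differentiable there except possibly at $x=0$, and

$$
x^2\phi''(x)\le(\delta_{\max}-1)\,x\phi'(x)+K,\qquad \Pr(W<W_c)\ge e^{-K}, \tag{9}
$$

for some constants $\delta_{\max}\ge1$ and $K\ge0$.

The effective exponent $\delta(x)=1+x\phi''/\phi'$ may therefore vary arbitrarily in $[1,\delta_{\max}]$. It need not converge, and it may take the marginal value $1$ excluded from Eq. (2). The class contains the Gaussian and Weibull WDs of Ref. [9]. It also contains every crossover $\phi=\sum_j(|x|/\Omega_j)^{\delta_j}+\text{const}$ with $1\le\delta_j\le\delta_{\max}$.

*For every regular WD and every $N\ge2$,*

$$
|\epsilon_N|\le\frac{C}{\log N}, \tag{10}
$$

*and the integral in Eq. (6) can be evaluated to give*

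$$
\left|\langle\Delta F_N\rangle-\left(w_N+\log N+\gamma-\frac{\gamma+\log\Gamma(2-m_N)}{m_N}\right)\right|\le\frac{C}{m_N\log N}, \tag{11}
$$

*where $C$ depends only on $\delta_{\max}$ and $K$* (SM, Sec. 2).

The constant does not depend on the width of the WD, so Eq. (10) holds uniformly from near equilibrium to arbitrarily large dissipation. Equation (11) requires only the root of Eq. (5). For a Gaussian WD of variance $\Omega^2/2$, with $d=w-\Delta F$,

$$
A=\tfrac12\,\mathrm{erfc}\frac{\mu-d}{\Omega}+\tfrac12\,e^{d}\,\mathrm{erfc}\frac{\mu+d}{\Omega}.
$$

Convexity is not needed for $\epsilon_N$ to vanish. For any fixed shape obeying Eq. (2), with arbitrary bulk, $\epsilon_N\to0$ as $N,\Omega\to\infty$ at any relative speed (SM, Sec. 2.3). All these bounds are absolute, so the $1/N$ expansions remain more informative once the bias itself is very small.

*Comparison with earlier expressions* – Take a regular WD of fixed shape obeying Eq. (2), and let $N,\Omega\to\infty$ at fixed $0<\lambda<1$. Then $m_N\to m=\lambda^{(\delta-1)/\delta}$, the ratio $T/T_c$ of the REM. Equation (11) reduces to (SM, Sec. 2.4)

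$$
\langle B_N\rangle=\mathcal B_{\rm REM}+\gamma-\frac1m\left[\gamma+\frac{1-\alpha-\delta}{\delta}\log\log N+\log\frac q\delta+\log\Gamma(1-m)\right]+o(1). \tag{12}
$$

For a Gaussian WD this is Derrida's low-temperature result [10].

In the same limit, the extreme-value expression of Ref. [9] exceeds Eq. (12) by $m^{-1}\log\Gamma(1-m)-\gamma$. The critical expression of Ref. [9] exceeds it by $m^{-1}\log[\Gamma(2-m)/m]$. These differences vanish as $m\to0$ and $m\to1$, respectively, which are the regimes for which the two expressions were derived. In between they persist. For a Gaussian WD at $\lambda=1/4$ they equal $0.57$ and $1.14\,k_BT$, while the error of Eq. (11) tends to zero.

*Free-energy recovery method* – To remove the bias one must extrapolate the WD beyond the data. Let $Q(u)$ be the work quantile at probability $e^{-u}$, so that $e^{-\Delta F}=\int_0^\infty e^{-Q(u)-u}du$. We consider all WDs with

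$$
Q(u)=W_c-\Omega u^{\nu}\left[1+\frac{a\log u+b}{u}+r(u)\right],\qquad |r(u)|\le\eta(u)\quad(u\ge1). \tag{13}
$$

Here $\nu=1/\delta$ lies in a closed interval $I\subset(0,1)$ of positive length, and $|a|,|b|\le K$. The function $\eta$ decreases to zero, with $\eta(u)\ge e^{-\sqrt u}$ for large $u$. All of $W_c,\Omega,\nu,a,b$ are unknown.

Equation (2) implies Eq. (13) with $\eta=o(1/u)$. If Eq. (2) has relative error $O(|(W-W_c)/\Omega|^{-\rho})$ with $0<\rho<\delta$, then $\eta=O(u^{-s})$ with $s=1+\rho/\delta$ (SM, Sec. 2.4). Values $s<1$ allow subleading powers in the exponent of the WD.

The estimator is defined as follows.

*(i)* Sort the data as $W_{(1)}\le\dots\le W_{(N)}$. Set $L=\frac12\log N$, $L_j=2^{-j}L$ and $y_j=W_{(\lceil Ne^{-L_j}\rceil)}$ for $j=0,\dots,4$. Let $d_j=y_{j+1}-y_j$.

*(ii)* Find the largest real root $\hat\zeta$ of

$$
4d_0\zeta^3-8d_1\zeta^2+5d_2\zeta-d_3=0, \tag{14}
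$$

and set $\hat\nu=-\log_2\hat\zeta$. If there is no such root in $(\frac12,1)$, return $\Delta F_N$.

*(iii)* Pass the curve $\hat Q(u)=c_1+c_2u^{\hat\nu}+u^{\hat\nu-1}(c_3+c_4\log u)$ through the five points $(L_j,y_j)$. This is a linear problem, and Eq. (14) is its solvability condition. Return

$$
\Delta F_N^{*}=-\log\int_L^\infty e^{-\hat Q(u)-u}\,du. \tag{15}
$$

Order statistics at geometrically spaced logarithmic levels were used for quantile extrapolation by de Valk [17], and step (ii) is a form of Prony's method. Tail fitting has also been used to correct the bias of entropic risk estimates [18].

Write $\eta_N=\eta(\frac1{64}\log N)$. *There are constants $N_0,c_0,C$, depending only on $I,K,\eta$, such that if*

$$
N\ge N_0,\qquad\lambda\le1,\qquad\eta_N\log(e/\lambda)\le c_0, \tag{16}
$$

*then, with probability at least $1-CN^{-1/4}$,*

$$
|\Delta F_N^*-\Delta F|\le C\mu\,\eta_N\log(e/\lambda). \tag{17}
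$$

Under Eq. (2) alone, with a fixed shape, the right side tends to zero at every fixed $0<\lambda\le1$. The free energy is therefore recovered to vanishing absolute error at arbitrarily small $\lambda$, where the bias of Eq. (1) diverges like $\mu$.

This rate cannot be improved. *Let $\eta(u)=Ku^{-s}$ with $s>0$, and take any $\mu$ and $N$ satisfying Eq. (16) with $\lambda\le1/8$ and $\nu=\max I$. The class (13) contains two WDs, with width parameters comparable to $\mu$, such that every estimator has*

$$
\text{error}\ \ge\ c\,\mu\,\frac{\log(e/\lambda)}{(\log N)^{s}} \tag{18}
$$

*with probability greater than $0.4$ for at least one of them.* Here $c>0$ depends only on $I,K,s$. Both bounds are proved in SM, Sec. 3. The lower bound uses a two-point argument, as do the known bounds for tail indices [19].

For $s>1$, Eqs. (17) and (18) fix the number of measurements needed to reach a given accuracy throughout the class:

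$$
\log N\asymp(\mu\log\mu)^{1/s}. \tag{19}
$$

The Jarzynski estimator needs $\log N\asymp\mu$. For example, for a tail with $\delta=2$ and a prefactor correction of relative order $\Omega/|W-W_c|$, it suffices to have $\log N$ of order $(\mu\log\mu)^{2/3}$.

These are statements about scaling. The five ranks lie deep in the tail only for very large $N$, and we have not tested Eq. (15) on data. The bound (18) also does not constrain methods that use whole trajectories [20].

In summary, the mean Jarzynski estimate is given, within $0.43\,k_BT$ and for any WD, by a single integral involving the Metropolis acceptance rate. For log-concave WDs with a varying exponent, the error decays as $1/\log N$ uniformly in the dissipation. For compressed-exponential tails we have determined, up to a constant, the smallest error attainable from unidirectional work values. The bias formula applies equally to the REM with any energy distribution and to the logarithm of any importance sampling average with independent positive weights whose logarithms have finite mean.

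---

## Supplemental Material

Constants $C$ and $c$ may change from line to line. We write $H_N=\sum_{k\le N}1/k$ and use $0<H_N-\log N-\gamma<1/(2N)$.

### 1. The general bias formula

#### 1.1 Exact representation

Let the $E_i$ be standard exponential variables and let the $g_i$ have density $ge^{-g}$, all independent of each other and of the $W_i$. Put $Z_i=W_i-E_i$ and $V_i=\log g_i$. Then $\Pr(Z_i\le w)=A(w)$.

The variable $\xi_i=g_ie^{-E_i}$ is a Gamma(2) variable times an independent uniform one, so it is standard exponential. Given the $W_i$, the minimum of $\xi_ie^{W_i}$ is exponential with rate $\sum_ie^{-W_i}$. Since $\langle\log\xi_i\rangle=-\gamma$,

$$
\langle\Delta F_N\rangle=\log N+\gamma+\left\langle\min_i(Z_i+V_i)\right\rangle. \tag{S1}
$$

For $u>0$ let $w(u)$ solve $A(w)=e^{-u}$. Where $A<1$, the function $A$ is locally Lipschitz and its derivative $e^w\langle e^{-W};W>w\rangle$ is locally bounded away from zero. Hence $w(u)$ is locally absolutely continuous, with $w'=-1/m\le-1$ almost everywhere.

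The variables $u_i=-\log A(Z_i)$ are standard exponential, and $Z_i=w(u_i)$. Relabel them so that $u_1>\dots>u_N$. The $V_i$ remain i.i.d. and independent of the $u_i$.

Call a function $f$ *steep* if $f(u)-f(v)\ge v-u$ for $u<v$. For such $f$ define

$$
G_i^f=f(u_i)-f(u_1),\qquad\Theta(f)=\min_{i\le N}\,(V_i+G_i^f).
$$

The function $w$ is steep, and the minimum in Eq. (S1) equals $w(u_1)+\Theta(w)$. The mean of $w(u_1)=\min_iZ_i$ is the integral in Eq. (6). Therefore

$$
\epsilon_N=\langle\Theta(w)\rangle-\chi(m_N),\qquad \chi(m)=-\frac{\log\Gamma(2-m)}{m}. \tag{S2}
$$

#### 1.2 Constant slope

We may realize $u_i=\log(S_{N+1}/S_i)$, where $S_1<S_2<\cdots$ are the points of a unit-rate Poisson process. For $f_\beta(u)=-\beta u$ with $\beta=1/m\ge1$,

$$
\Theta(f_\beta)=\min_{i\le N}\,[V_i+\beta\log(S_i/S_1)].
$$

Let $\Theta^\infty_\beta$ be the same minimum over all $i\ge1$, with further independent $V_i$.

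The number of $i$ with $V_i+\beta\log S_i\le t$ is Poisson with mean $e^{mt}\langle g^{-m}\rangle=e^{mt}\Gamma(2-m)$. The minimum of these variables thus has mean $-\beta[\gamma+\log\Gamma(2-m)]$. Since $\langle\log S_1\rangle=-\gamma$, we get $\langle\Theta_\beta^\infty\rangle=\chi(m)$.

The difference $\Theta(f_\beta)-\Theta^\infty_\beta$ is the positive part of

$$
\min_{i\le N}\,\sup_{j>N}\,[V_i-V_j-\beta\log(S_j/S_i)],
$$

so it is nonincreasing in $\beta$. At $\beta=1$ we compute its mean by applying Eq. (S1) to $W\equiv0$. In that case $w=f_1$, $\Delta F_N=0$ and $\langle u_1\rangle=H_N$, so $\langle\Theta(f_1)\rangle=H_N-\log N-\gamma$. As $\chi(1)=0$, it follows that

$$
0\le\langle\Theta(f_\beta)\rangle-\chi(1/\beta)\le\frac1{2N}\qquad(\beta\ge1). \tag{S3}
$$

For any WD we have $\Theta(f_1)\le\Theta(w)\le V_1$, so $0\le\langle\Theta(w)\rangle\le\langle V_1\rangle=1-\gamma$. The function $\log\Gamma(2-m)$ is convex, vanishes at $m=0$ and $m=1$, and has slope $-(1-\gamma)$ at $0$. Hence also $0\le\chi\le1-\gamma$. By Eq. (S2), $|\epsilon_N|\le1-\gamma$.

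#### 1.3 Location of the minimizer

Let $i_*$ attain the minimum in $\Theta(f)$, where $f$ is steep. Define

$$
Y_*=V_1-V_{i_*},\qquad\sigma=\max\{|u_1-\log N|,\ |u_{i_*}-\log N|\}.
$$

We show that, whatever $f$ is,

$$
\Pr(\sigma>t)\le3e^{-t},\qquad 0\le G^f_{i_*}\le Y_*,\qquad\langle Y_*^2\rangle\le9. \tag{S4}
$$

The density of $u_{i_*}$ at $u$ is $Ne^{-u}$ times the probability that a point placed at $u$, with Gamma variable $g$, beats $N-1$ independent points. The number $n$ of these points with $u_j>u$ is binomial with parameters $N-1$ and $e^{-u}$. By steepness, beating such a point requires $g\le g_je^{-(u_j-u)}$. Given $n$, the right sides are independent standard exponentials. The probability is therefore at most

$$
\langle e^{-ng}\rangle=\left\langle\frac1{(n+1)^2}\right\rangle\le\left\langle\frac2{(n+1)(n+2)}\right\rangle\le\frac{2e^{2u}}{N(N+1)}.
$$

So the density is at most $2e^u/N$, which gives $\Pr(u_{i_*}<\log N-t)\le2e^{-t}$. Also $\Pr(u_1>\log N+t)\le e^{-t}$. Since $u_{i_*}\le u_1$, the first bound in Eq. (S4) follows.

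The second bound expresses the fact that $i_*$ beats the index $1$. Together with steepness, it gives $Y_*\ge\log(S_{i_*}/S_1)$. For fixed $y$, the mean number of $i\ge2$ with $S_i\le S_1e^y$ is $(e^y-1)_+$. Summing over the possible values of $i_*$, with $Y=V_1-V_2$,

$$
\langle Y_*^2\rangle\le\langle Y^2e^Y\rangle=\frac{d^2}{dz^2}\Big[\Gamma(2+z)\Gamma(2-z)\Big]_{z=1}=2+\frac{2\pi^2}{3}<9 .
$$

#### 1.4 Comparison with constant slope

Let $f$ and $\tilde f$ be the functions $w$ and $f_{1/m_N}$, in either order, and let $i_*$ be the minimizer for $f$. Using the indices $1$ and $i_*$ as trial values for $\tilde f$,

$$
\Theta(\tilde f)-\Theta(f)\le\min\left\{Y_*,\ G_{i_*}^{\tilde f}-G_{i_*}^f\right\}.
$$

On $[u_{i_*},u_1]$ the two slopes differ by at most a factor $R(\sigma)$, so $G^{\tilde f}_{i_*}\le R(\sigma)G^f_{i_*}$. By Eq. (S4),

$$
\Theta(\tilde f)-\Theta(f)\le Y_*\min\{1,R(\sigma)-1\}.
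$$

Because $R$ is nondecreasing, the tail bound on $\sigma$ gives $\langle\min\{1,R(\sigma)-1\}^2\rangle\le3\omega_N^2$. The Cauchy–Schwarz inequality, applied for both orders, yields

$$
|\langle\Theta(w)\rangle-\langle\Theta(f_{1/m_N})\rangle|\le3\sqrt3\,\omega_N\le6\,\omega_N .
$$

With Eqs. (S2) and (S3), this proves Eq. (7).

### 2. Regular distributions and compressed-exponential tails

#### 2.1 Variation of $m$

Regard $p$ as a density in $x$, and put

$$
T(y)=A(W_c-y)=\int e^{-\phi(x)-(y-x)_+}dx .
$$

Let $\langle\cdot\rangle_y$ denote the average with this integrand, normalized. Then $u(y)=-\log T(y)$ has derivative $m=\langle\mathbf 1_{x<y}\rangle_y$. The integrand is jointly log-concave in $(x,y)$. By Prékopa's theorem that marginals of log-concave functions are log-concave [21], $u(y)$ is convex.

Fix $y>0$. Rescaling $x$ gives $T(ty)=t\int e^{-\phi(tx)-t(y-x)_+}dx$. Apply Jensen's inequality at $t=1\pm h$ and add the results. The terms linear in $t$ cancel, leaving

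$$
u(y+hy)+u(y-hy)-2u(y)\le-\log(1-h^2)+\langle\phi(x+hx)+\phi(x-hx)-2\phi(x)\rangle_y .
$$

Dividing by $h^2$ and letting $h\to0$,

$$
y^2\,\frac{dm}{dy}\le1+\langle x^2\phi''\rangle_y. \tag{S5}
$$

To justify the limit, put $J(x)=x\phi'(x)$. Convexity gives $J(tx)\le tJ(x)$ for $t\le1$. Equation (9) gives $xJ'\le\delta_{\max}J+K$, which controls $J(tx)$ for $t\ge1$ by Grönwall's inequality. Using Eq. (9) again,

$$
0\le(tx)^2\phi''(tx)\le C(1+|J(x)|)\qquad(\tfrac12\le t\le2).
$$

The right side is integrable, because $\int|xp'|dx<\infty$ for a log-concave density. Dominated convergence therefore applies.

Integration by parts gives $\langle x\phi'\rangle_y=1+\langle x\mathbf 1_{x<y}\rangle_y\le1+ym$. Inserting this and Eq. (9) into Eq. (S5),

$$
0\le y^2\frac{dm}{dy}\le\delta_{\max}+K+(\delta_{\max}-1)\,ym .
$$

Next, $u(0)\le K$ by Eq. (9). So $u>K$ implies $y>0$, and convexity then gives $ym\ge u-K$. Consequently

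$$
0\le\frac{d\log m}{du}=\frac1{m^2}\frac{dm}{dy}\le\frac{\delta_{\max}-1}{u-K}+\frac{\delta_{\max}+K}{(u-K)^2}\le\frac Cu\qquad(u\ge2K+1). \tag{S6}
$$

Suppose $\log N\ge4K+2$. Then $R(t)-1\le Ct/\log N$ for $t\le\frac12\log N$, while $1\le2t/\log N$ for larger $t$. Thus $\omega_N\le C/\log N$, and Eq. (10) follows from Eq. (7). For smaller $N$ it follows from $|\epsilon_N|\le1-\gamma$.

#### 2.2 Closed form

Let $e(u)=w(u)-w_N+(u-\log N)/m_N$. Since $m$ is nondecreasing in $u$, the function $w$ is convex and $e\ge0$. Using $\langle u_1\rangle=H_N$,

$$
\langle w(u_1)\rangle=w_N-\frac{\gamma}{m_N}+\langle e(u_1)\rangle+O\!\left(\frac1{Nm_N}\right).
$$

Assume first that $\log N\ge4K+2$. For $u\ge\frac12\log N$, Eq. (S6) gives $w''\le C/(m_N\log N)$. This range contributes at most $C/(m_N\log N)$ to $\langle e(u_1)\rangle$, because $\langle(u_1-\log N)^2\rangle$ is bounded.

For $u<\frac12\log N$ we have $e(u)\le w(u)-w_N$, and the density of $u_1$ is at most $Ne^{-u}e^{-(N-1)/\sqrt N}$. The variable $Z=W-E$ has a log-concave density, so $1-A$ is log-concave. Hence

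$$
\int_0^{\log N}e^{-u}\,[w(u)-w_N]\,du=\int_{w_N}^\infty(1-A)\,dw\le\frac{(1-A(w_N))^2}{A'(w_N)}\le\frac N{m_N}. \tag{S7}
$$

This range contributes at most $N^2e^{-(N-1)/\sqrt N}/m_N\le C/(m_N\log N)$.

For the remaining bounded values of $N$, use Eq. (S7) together with $e(u)\le(u-\log N)/m_N$ for $u>\log N$. These give $\langle e(u_1)\rangle\le C/m_N$. Combining the estimates with Eqs. (6) and (10) proves Eq. (11).

#### 2.3 Arbitrary bulk

Let $p(x)=f(x/\Omega)/\Omega$, where the fixed density $f$ satisfies $f(z)\sim qz^{-\alpha}e^{-z^\delta}$ as $z\to+\infty$. Define a comparison density $\tilde f$ as follows. Take $-\log\tilde f=z^\delta+\alpha\log z+\text{const}$ beyond a sufficiently large $z_1$, and continue it to the left by its second-order Taylor polynomial.

Then $\tilde f$ is regular and $f/\tilde f\to\kappa$ for some $\kappa>0$. The constants in Eq. (9) are unchanged by rescaling with $\Omega$.

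Choose $z_0>0$ beyond which $f/(\kappa\tilde f)$ is as close to $1$ as desired, and let $y>3z_0\Omega$. Consider the integrals defining $T$ and $mT$, for either density. The region $x<z_0\Omega$ contributes at most $e^{z_0\Omega-y}$. The region $2z_0\Omega<x<3z_0\Omega$ contributes at least $ce^{2z_0\Omega-y}$. Thus $T/\tilde T\to\kappa$ and $m/\tilde m\to1$ as $\Omega\to\infty$ and $y/\Omega\to\infty$.

On any window $|u-\log N|\le t$ with $t$ fixed, $y/\Omega\to\infty$, since $\Pr(x>y)\le T(y)=e^{-u}$. Equation (S6) for $\tilde m$ now gives $R(t)\to1$. By dominated convergence $\omega_N\to0$, and hence $\epsilon_N\to0$.

#### 2.4 Quantiles and the limit of fixed $\lambda$

Integrating Eq. (2), the level $x=\Omega z$ is exceeded with probability $e^{-u}$, where

$$
u=z^\delta+(\alpha+\delta-1)\log z-\log(q/\delta)+o(1).
$$

Inverting this relation gives Eq. (13) with

$$
a=\frac{1-\alpha-\delta}{\delta^2},\qquad b=\frac{\log(q/\delta)}\delta,\qquad r=o(1/u).
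$$

If the relative error in Eq. (2) is $O(z^{-\rho})$ with $0<\rho<\delta$, the $o(1)$ term above is $O(z^{-\rho})$. Then $r=O(u^{-1-\rho/\delta})+O(u^{-2}\log^2u)=O(u^{-1-\rho/\delta})$.

Now assume that the WD is also regular, fix $0<\lambda<1$, and put $m=\lambda^{(\delta-1)/\delta}$. For fixed $k>0$, let $y_k$ satisfy $\Pr(x>y_k)=k/N$. The quantile expansion gives

$$
y_k=\Omega(\log N)^{1/\delta}+\frac1m\left[\frac{1-\alpha-\delta}\delta\log\log N+\log\frac q\delta-\log k\right]+o(1).
$$

By Eq. (2), $p(y_k)/\Pr(x>y_k)\to m$, and $p(y_k-t)/p(y_k)\to e^{mt}$ for each fixed $t$. For $t>0$, convexity bounds the second ratio by $e^{t\phi'(y_k)}$, where $\phi'(y_k)\le\phi(y_k+1)-\phi(y_k)\to m<1$. Dominated convergence gives

$$
NT(y_k)=k+N\int_0^\infty p(y_k-t)e^{-t}dt\ \longrightarrow\ k+\frac{km}{1-m}=\frac k{1-m}.
$$

By monotonicity, $w_N=W_c-y_{1-m}+o(1)$ and $m_N\to m$. Substituting into Eq. (11), and using $\Gamma(2-m)=(1-m)\Gamma(1-m)$, yields Eq. (12).

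The comparison with the critical expression of Ref. [9] uses $\theta^2+\log\mathrm{erfc}\,\theta=-\log(\theta\sqrt\pi)+o(1)$ as $\theta\to\infty$. This turns that expression into Eq. (12) with $\Gamma(1-m)$ replaced by $m/(1-m)$.

### 3. Optimal recovery

The estimator commutes with shifts of $W$, so we set $W_c=0$. Put

$$
\Lambda=\frac{\mu}{\delta-1}=(\Omega\nu)^{1/(1-\nu)},\qquad v=\frac u\Lambda .
$$

Then $\Omega u^\nu=\Lambda v^\nu/\nu$ and $\log N=\lambda\Lambda\le\Lambda$. All estimates below are uniform over the class as $N\to\infty$.

#### 3.1 Stability of the fit

Write $W_{(k)}=Q(-\log U_{(k)})$, where $U_{(k)}$ is a uniform order statistic. It has mean $k/(N+1)$ and relative variance at most $1/k$. All five ranks are at least $\sqrt N$. By Chebyshev's inequality, with probability at least $1-CN^{-1/4}$, the five values $-\log U_{(k)}$ lie within $N^{-1/8}$ of the corresponding $L_j$. In particular, they exceed $L/32$. We work on this event.

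Let $M=\Omega L^\nu$ and $t=u/L$. Dropping $r$ from Eq. (13) leaves

$$
Q_0(u)=-M\left[t^\nu+t^{\nu-1}(a'+b'\log t)\right],
$$

where $a'=(a\log L+b)/L$ and $b'=a/L$ tend to zero. Since $\eta_N$ dominates every negative power of $N$,

$$
y_j=Q_0(L_j)+O(M\eta_N).
$$

Put $\zeta_0=2^{-\nu}$. The sequence $Q_0(L_j)$ is a combination of $\zeta_0^j$, $(2\zeta_0)^j$ and $j(2\zeta_0)^j$. With $\mathsf S$ the shift $j\to j+1$, the left side of Eq. (14) equals $-[(\mathsf S-\zeta)(\mathsf S-2\zeta)^2d\,]_0$. For the data $Q_0(L_j)$ it therefore vanishes at $\zeta_0$.

After division by $M(1-\zeta_0)$, the coefficients of this cubic tend to those of $(\zeta-\zeta_0)(2\zeta-\zeta_0)^2$. So $\zeta_0$ is a simple root, and the other two roots lie near $\zeta_0/2$. The actual data change the normalized coefficients by $O(\eta_N)$. Hence $\hat\zeta=\zeta_0+O(\eta_N)$ and $\hat\nu=\nu+O(\eta_N)$.

Equation (14) states that the $y_j$ obey the recurrence with characteristic roots $1,\hat\zeta,2\hat\zeta,2\hat\zeta$. The curve $\hat Q$ through the first four points thus passes through the fifth. In the variable $t$, its coefficients solve a confluent Vandermonde system. This system is uniformly invertible, because $\hat\zeta$ stays in a compact subset of $(\frac12,1)$. The coefficients therefore differ from those of $Q_0$ by $O(M\eta_N)$.

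Including the remainder $r$, we obtain for $t\ge1$

$$
|\hat Q(u)-Q(u)|\le C\eta_N\,\Omega u^\nu\,t^{C\eta_N}(1+\log t).
$$

Now $t=2v/\lambda$. Equation (16) bounds $\lambda^{-C\eta_N}$, and $\nu+C\eta_N$ stays away from $1$. Hence

$$
|\hat Q(u)-Q(u)|\le\varepsilon\,(1+v)\quad(u\ge L),\qquad\varepsilon=C\Lambda\,\eta_N\log(e/\lambda)\le Cc_0\Lambda. \tag{S8}
$$

#### 3.2 Upper bound

For $u\ge1$, Eq. (13) gives

$$
-Q(u)-u=\Lambda\left[\frac{v^\nu}\nu-v+o(1)\,(1+v)\right]. \tag{S9}
$$

To see that the error is uniform, treat $u\le\sqrt\Lambda$ and $u>\sqrt\Lambda$ separately. For $u<1$, monotonicity gives $-Q(u)\le-Q(1)=o(\Lambda)$.

The function $v^\nu/\nu-v$ has a strict maximum, equal to $\delta-1$, at $v=1$. Choose $C_1\ge2$ so that it is at most $-3v/4$ for $v\ge C_1$. By Eq. (S9), the integral $\int_0^\infty e^{-Q-u}du$ equals $e^{\mu+o(\Lambda)}$, and a fraction at most $e^{-c\Lambda}$ of it lies outside $[\Lambda/2,C_1\Lambda]$.

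Since $L\le\Lambda/2$, the interval $[L,C_1\Lambda]$ contains this range. On it, Eq. (S8) shows that the fitted and true integrands agree within a factor $e^{\pm(1+C_1)\varepsilon}$. For small $c_0$, the fitted integral over this interval is then at least $1$.

Also for small $c_0$, Eqs. (S8) and (S9) give $-\hat Q(u)-u\le-u/2$ for $u\ge C_1\Lambda$. That part of the fitted integral is at most $2e^{-\Lambda}$. Therefore

$$
|\Delta F_N^*-\Delta F|\le(1+C_1)\,\varepsilon+Ce^{-c\Lambda}.
$$

Finally, $e^{-c\Lambda}\le N^{-c}\le\eta_N$ for large $N$, which proves Eq. (17).

#### 3.3 Lower bound

Take $\nu=\max I$, $\bar u=\log N+2$ and $h=Ks\,\bar u^{-s}$. Define two WDs by

$$
Q_+(u)=-\Omega u^\nu,\qquad Q_-(u)=Q_+(u)\min\{1,(\bar u/u)^h\}.
$$

The first obeys Eq. (13) with $a=b=r=0$. The second obeys it with exponent $\nu-h\in I$, width $\Omega\bar u^h$ and $a=b=0$. Its remainder vanishes for $u\ge\bar u$, and for $u<\bar u$ it satisfies

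$$
|r(u)|=1-(u/\bar u)^h\le h\log(\bar u/u)\le\frac hs\left(\frac{\bar u}u\right)^s=Ku^{-s}.
$$

Equation (16) gives $h\log(e/\lambda)\le Cc_0$, so the two values of $\mu$ are comparable.

We have $Q_-\ge Q_+$ everywhere. For $u\ge\Lambda/2$, use $\bar u\le2\log N$ and $\lambda\le1/8$ to obtain

$$
Q_-(u)-Q_+(u)\ge\frac\Lambda2\left[1-(4\lambda)^h\right]\ge\Delta,\qquad \Delta=c\,\Lambda h\log(e/\lambda).
$$

Let $\pi_0$ be the fraction of $\int e^{-Q_+-u}du$ that comes from $u<\Lambda/2$. By Sec. 3.2 it is exponentially small in $\Lambda$. Taking $c$ small enough in the definition of $\Delta$, we have $\pi_0\le\frac12e^{-\Delta/2}$. The two free energies then satisfy

$$
e^{-(\Delta F_--\Delta F_+)}\le\pi_0+(1-\pi_0)e^{-\Delta}\le e^{-\Delta/2}.
$$

Generate both samples from the same standard exponential variables, as $W_i=Q_\pm(E_i)$. The samples coincide unless some $E_i>\bar u$, which has probability at most $Ne^{-\bar u}=e^{-2}$. When they coincide, any estimator misses one of the two free energies by at least $\Delta/4$. For one of the two WDs, this happens with probability at least $(1-e^{-2})/2>0.4$. This proves Eq. (18).

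For $s>1$, setting the common order of Eqs. (17) and (18) equal to a constant gives Eq. (19). Smaller samples cannot do better, since an estimator may always discard data.

---

### References

[1] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[2] C. H. Bennett, J. Comput. Phys. **22**, 245 (1976).

[3] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[4] C. Jarzynski, Phys. Rev. E **73**, 046105 (2006).

[5] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).

[6] D. M. Zuckerman and T. B. Woolf, Phys. Rev. Lett. **89**, 180602 (2002).

[7] J. Gore, F. Ritort, and C. Bustamante, Proc. Natl. Acad. Sci. USA **100**, 12564 (2003).

[8] D. Wu and D. A. Kofke, J. Chem. Phys. **121**, 8742 (2004).

[9] M. Palassini and F. Ritort, Phys. Rev. Lett. **107**, 060601 (2011); arXiv:1108.0605.

[10] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[11] A. Suárez, R. Silbey, and I. Oppenheim, arXiv:1108.5783.

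[12] J. Cook and B. Derrida, J. Stat. Phys. **63**, 505 (1991).

[13] G. Ben Arous, L. V. Bogachev, and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005).

[14] B. Derrida and P. Mottishaw, arXiv:1410.1432.

[15] K. Daudel, J. Benton, Y. Shi, and A. Doucet, arXiv:2210.06226.

[16] See, e.g., T. Hazan and T. Jaakkola, arXiv:1206.6410.

[17] C. de Valk, arXiv:1307.6501.

[18] U. Sadana, E. Delage, and A. Georghiou, arXiv:2409.19926.

[19] P. Hall and A. H. Welsh, Ann. Statist. **12**, 1079 (1984); S. Y. Novak, Bernoulli **20**, 979 (2014). For the Weibull tail coefficient see J. Beirlant, C. Bouquiaux, and B. J. M. Werker, J. Stat. Plan. Inference **136**, 705 (2006).

[20] S. K. Manikandan and G. Volpe, arXiv:2608.23394.

[21] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
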